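\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Spectral transitions of bound particles at arbitrary interaction strength in nonreciprocal quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerics and strong-coupling perturbation theory indicate that two bosons in a nonreciprocal quasicrystal have an intermediate phase, in which bound states have real energies and scattering states have complex ones. We prove that this phase exists for every nonzero interaction $U$ and every particle number $N\ge2$. At any irrational frequency, the edge of the bound-state spectrum undergoes exactly one real-complex transition as the nonreciprocity $\alpha$ grows, and the critical nonreciprocity is monotone in the interaction and in the potential. For Diophantine frequencies, including the golden mean, the critical potential lies strictly below the single-particle value $V_c=Je^{|\alpha|}$, by an amount of exact order $\sqrt{|U|}$ at weak coupling. At strong coupling it is asymptotic to $V_c^N/[(N-1)!\,|U|^{N-1}]$, and above this value the whole band of $N$-particle clusters is real.
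\end{abstract}

\maketitle

\section{Introduction}

Nonreciprocal hopping makes the spectrum of a lattice complex and pushes the eigenstates of an open sample to its boundary \cite{RMP,Yao}. Disorder opposes this: a state keeps a real energy while its inverse localization length exceeds the nonreciprocity \cite{HN}. In the Aubry-Andr\'e-Harper (AAH) chain all states have the same localization length. With hoppings $Je^{\pm\alpha}$ and potential amplitude $2V$, the entire spectrum therefore turns real at $V_c=Je^{|\alpha|}$ \cite{Jiang}. For one particle this is a theorem \cite{WWYZ}.

Interactions change the picture, because a bound pair is heavier than its constituents. Early localization of pairs has been found in Hermitian quasicrystals \cite{Dufour,Rosas} and in complex potentials \cite{Longhi,Qian}, and composite states have been studied in non-Hermitian ladders \cite{Ladder}. Two-particle localization has been proved for Hermitian chains with a large potential \cite{BK}.

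The closest works are those of Wang \emph{et al.} \cite{Wang} and of Zhang and Zhou \cite{Zhang}. By diagonalizing finite rings, they found an intermediate phase of two bosons in the nonreciprocal chain. Second-order perturbation theory places its lower boundary at $V_c^2/U$ \cite{Wang}, which is below $V_c$ only if $U>V_c$. To our knowledge no real-complex transition has been proved for this interacting model. Does the intermediate phase need a minimal interaction? How does it open, and does it persist for more particles?

In this work we answer these questions analytically. We prove a sharp transition at the bound-state edge for all $N$ and $U\neq0$ (Theorem~\ref{T1}). We show that the intermediate phase opens at $U=0$ with a width of order $\sqrt{|U|}$ (Theorem~\ref{T2}). Finally, we prove the strong-coupling formula of Ref.~\cite{Wang} and extend it to all $N$ (Theorem~\ref{T3}).

Several tools are borrowed. Our comparison inequality uses Ginibre's duplication method \cite{Ginibre,MMP}, whose quantum versions were developed in Ref.~\cite{Miyao}. Convexity in $N$ comes from the parabolic Anderson model \cite{CM}. Complex phases and the patching of finite-volume Green functions are standard for quasiperiodic operators \cite{Herman,BG,AJS}.

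\section{Nonreciprocal interacting AAH model}

\subsection{Model}

We study $N$ bosons on the infinite chain, with
\begin{align}
\hat H_\alpha={}&J\sum_j\big(e^{\alpha}\hat a^\dagger_{j+1}\hat a_j+e^{-\alpha}\hat a^\dagger_j\hat a_{j+1}\big)\notag\\
&+\sum_j\Big[2V\cos(\omega j+\theta)\,\hat n_j+\frac U2\hat n_j(\hat n_j-1)\Big].
\end{align}
Here $J>0$, $V\ge0$, and $\omega=2\pi\beta$ with $\beta$ irrational. The spectrum does not depend on $\theta$, and $\langle\cdot\rangle$ denotes the average over $\theta$. Transposition reverses $\alpha$. Conjugation by $(-1)^{\sum j\hat n_j}$, together with $\theta\to\theta+\pi$, maps $\hat H_\alpha(U)$ to $-\hat H_\alpha(-U)$. We therefore take $\alpha\ge0$ and $U>0$. For $U<0$ the results apply to the bottom of the spectrum.

In first quantization $H_\alpha$ acts on $\ell^2(\Z^N)$. Our statements hold both there and on the bosonic subspace. For a configuration $x$ we write $X=\sum_ix_i$, and we set $\mathbf n=(n,\dots,n)$. Define
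\begin{align*}
p^\theta_t(x,y)&=e^{tH_0}(x,y)>0,\\
G_\alpha(E;x,y)&=e^{\alpha(X-Y)}(E-H_0)^{-1}(x,y).
\end{align*}

Paths with more than $Ct$ jumps contribute negligibly to $e^{tH_\alpha}$ when $C$ is large. Its norms on $\ell^2$, on $\ell^\infty$ and on the bosonic subspace thus agree with its largest entry up to a power of $t$. The spectral edge $\Lambda_N(\alpha)=\max\re\sigma(H_\alpha)$ is therefore
\begin{equation}
\Lambda_N(\alpha)=\lim_{t\to\infty}\frac1t\ln\sup_{x,y}e^{\alpha(X-Y)}p_t^\theta(x,y).\label{edge}
\end{equation}
It is even and convex in $\alpha$, and it grows without bound. Since the hoppings are positive, Perron-Frobenius theory shows that $\Lambda_N(\alpha)\in\sigma(H_\alpha)$. It also shows that, for real $E>\Lambda_N(0)$,
\begin{equation}
E>\Lambda_N(\alpha)\iff G_\alpha(E)\text{ is bounded}\label{PF}
\end{equation}
on $\ell^2$, or equivalently on $\ell^\infty$. The central quantity is
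\begin{equation}
\alpha_N(U,V)=\max\{\alpha\ge0:\Lambda_N(\alpha)=\Lambda_N(0)\}.
\end{equation}
By Eq.~(\ref{PF}), $\alpha_N$ is the decay rate in $|X-Y|$ of the Hermitian Green function as $E\downarrow\Lambda_N(0)$. Thus $N\alpha_N$ is the inverse localization length of the cluster at the edge.

\subsection{Noninteracting case}

Let $h_\alpha$ be the one-particle Hamiltonian, $\lambda=\Lambda_1(0)$, and $\cL(E)$ the Lyapunov exponent of $h_0$. We have $\cL\ge\max\{0,\ln(V/J)\}$, with equality on $\sigma(h_0)$ \cite{BJ}. By Theorem~1.1 of Ref.~\cite{WWYZ}, for $\alpha>0$,
\begin{equation}
\sigma(h_\alpha)=\{\cL=\alpha\}\cup\big(\sigma(h_0)\cap\{\cL>\alpha\}\big).\label{one}
\end{equation}
Hence $\alpha_1=\max\{0,\ln(V/J)\}$, and $\cL(\Lambda_1(\alpha))=\alpha$ for $\alpha\ge\alpha_1$. Let $n(s)$ count the states per site in $[\lambda-s,\lambda]$. The Thouless formula gives
\begin{equation}
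\varepsilon(s):=\cL(\lambda+s)-\alpha_1=\int\ln\Big(1+\frac s{s'}\Big)dn(s').\label{eps}
\end{equation}

For $\alpha>0$ and $V<V_c$, the set $\sigma(h_\alpha)$ has nonreal boundary points $E$. Placing $N$ approximate eigenvectors far apart shows that $NE\in\sigma(H_\alpha)$. Complex scattering energies therefore exist for all $V<V_c$, whatever the value of $U$.

\subsection{Interaction-induced spectral transition}

\begin{theorem}\label{T1}
Let $\beta$ be irrational, $N\ge1$ and $U>0$.

(a) If $\alpha<\alpha_N$, the spectra of $H_\alpha$ and $H_0$ coincide in a half-plane $\re E>\Lambda_N(0)-\eta$ with $\eta>0$. In particular, the spectrum is real there.

(b) If $\alpha>\alpha_N$, every neighborhood of $\Lambda_N(\alpha)$ contains nonreal spectrum of $H_\alpha$.

(c) $\alpha_N$ is nondecreasing in $U$ and in $V$, and $N\alpha_N\ge k\alpha_k+(N-k)\alpha_{N-k}$ for $1\le k<N$.
\end{theorem}

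Parts (a) and (b) are proved in Appendix~\ref{AC}. The states at the edge are bound states, since $\Lambda_N$ lies strictly above every breakup threshold (Appendix~\ref{AA}).

For fixed $\alpha>0$ we define the critical potentials
\[
V_N^-=\sup\{V:\alpha_N<\alpha\},\quad V_N^+=\inf\{V:\alpha_N>\alpha\}.
\]
The edge is complex for $V<V_N^-$ and real for $V>V_N^+$. A monotone function has countably many plateaus at most, so $V_N^-=V_N^+$ except for at most countably many $\alpha$. The interval $V_N^+<V<V_c$ belongs to the intermediate phase.

Part (a) also controls the rings used in Refs.~\cite{Wang,Zhang}. A ring eigenvector can be cut off to an approximate eigenvector supported in a box. Its separated groups of particles can then be moved to distant sites of $\Z$ with nearly the same phases. Ring eigenvalues thus accumulate only on $\sigma(H_\alpha)$, and those near the edge become real as the ring grows.

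\subsection{Monotonicity of the transition}

Part (c) follows from a correlation inequality. We allow a separate coupling $U_{ij}\ge0$ for each pair of particles.

\begin{lemma}\label{L1}
For all $x,y,t$ and real $\theta$, the ratio
\[
R_t(x,y)=p_t^\theta(x,y)/p^0_t(\mathbf0,\mathbf0)
\]
is nonincreasing in $V$ and in each $U_{ij}$. Moreover, $R_t\le1$.
\end{lemma}

\begin{proof}
Use the Feynman-Kac formula for both kernels. It involves independent rate-$J$ walks $\xi$ and $\xi'$, started at $x$ and $\mathbf0$. Put $A=\xi+\xi'$ and $B=\xi-\xi'$. At each jump, one coordinate of $(A,B)$ changes by $(\pm1,\pm1)$, and the four sign choices are equally likely. Given the jump times and the jumping coordinates, $A$ and $B$ are therefore independent and identically distributed. The end condition $\xi_t=y$, $\xi'_t=\mathbf0$ becomes $A_t=B_t=y$.

Since $\delta_{mn}=\int_0^{2\pi}\cos k(m-n)\,dk/2\pi$, the potential energy of $\xi$ is a positive combination of terms $\cos(k\cdot\xi+\varphi)$. That of $\xi'$ is the same combination with $\varphi=0$. Now
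\[
\cos(k\cdot\xi')\pm\cos(k\cdot\xi+\varphi)=2f_\pm(A)f_\pm(B),
\]
where $f_+(A)=\cos\frac{k\cdot A+\varphi}2$ and $f_-(A)=\sin\frac{k\cdot A+\varphi}2$.

Let $g$ be $V$ or $U_{ij}$. In $p^\theta\partial_gp^0-p^0\partial_gp^\theta$ the plus combinations occur in the exponent, and the minus combinations occur as a prefactor. Expanding the exponential gives a positive combination of terms $\mathbb E[F(A)F(B)]$ with $F$ real. Each is the mean of a squared conditional expectation, so $\partial_gR_t\le0$. When all couplings vanish, $R_t\le1$ by the Fourier representation of the free kernel.
\end{proof}

Since $R_t\le1$, Eq.~(\ref{edge}) shows that $p_t^0(\mathbf0,\mathbf0)$ grows at the rate $\Lambda_N(0)$. Consequently,
\begin{equation}
\Lambda_N(\alpha)-\Lambda_N(0)=\lim_{t\to\infty}\frac1t\ln\sup_{x,y}e^{\alpha(X-Y)}R_t(x,y).\label{shift}
\end{equation}
The left side is thus nonincreasing in $U$ and $V$, which proves the monotonicity of $\alpha_N$.

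By Eq.~(\ref{holder}) below, the supremum may be restricted to $x=\mathbf m$, $y=\mathbf n$. Switching off the couplings between $k$ particles and the others gives $R_t^{(N)}\le R_t^{(k)}R_t^{(N-k)}$. Hence Eq.~(\ref{shift}) vanishes at $N\alpha=k\alpha_k+(N-k)\alpha_{N-k}$. This completes the proof of (c).

\section{Intermediate phase at arbitrarily weak interaction}

Theorem~\ref{T1}(c) gives $\alpha_N\ge\alpha_1$, but an intermediate phase needs a strict inequality. In this section $\beta$ is Diophantine, meaning that $\operatorname{dist}(j\beta,\Z)\ge c\,j^{-b}$ for all $j\ge1$ and some $b,c>0$. We write $\bar p_t^\theta=e^{t(h_0-\lambda)}(0,0)$. The following one-particle facts are proved in Appendix~\ref{AD}.

\begin{lemma}\label{L2}
For $V>J$ and $\theta=0$, the edge $\lambda$ is an eigenvalue of $h_0$ with a normalized eigenfunction $\phi>0$. Let $q=\sum_n\phi(n)^4$ be its inverse participation ratio. Uniformly for $V$ in compact subsets of $(J,\infty)$, we have $\varepsilon(s)\asymp\sqrt s$ as $s\to0$ and, as $t\to\infty$,
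\begin{equation}
\bar p^0_t\downarrow\phi(0)^2,\qquad
\big\langle(\bar p^\theta_t)^2\big\rangle\le[q+o(1)]\,\langle\bar p^\theta_{2t}\rangle.\label{sq}
\end{equation}
\end{lemma}

Here $\asymp$ means that the ratio of the two sides stays between positive constants. Our main result is the following.

\begin{theorem}\label{T2}
Let $\beta$ be Diophantine and $N\ge2$.

(a) As $U\to0$, uniformly for $V$ in compact subsets of $(J,\infty)$,
\begin{equation}
\big[\tfrac12-o(1)\big]\,\varepsilon(qU/2)\le\alpha_2-\ln\frac VJ\le\varepsilon(U/2),\label{main}
\end{equation}
and $\alpha_N-\ln(V/J)\asymp\sqrt U$.

(b) For every $\alpha>0$ and every $U>0$, we have $V_N^+<V_c$. As $U\to0$,
\begin{equation}
V_c-V_N^\pm\asymp\sqrt U.
\end{equation}
\end{theorem}

Two effects compete here. Binding lifts the pair above the continuum by at least $qU$, which raises its free decay rate by at least $2\varepsilon(qU/2)$. Repeated scattering lowers the rate again. We show that it takes back at most half of this gain, to leading order.

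Let $E_u$ and $G^u$ be the edge and the Green function of the Hermitian pair at coupling $u$. The next lemma bounds the loss.

\begin{lemma}\label{L3}
We have $2\alpha_2\ge2\cL(E_U/2)-\cF$, where
\[
\cF=\int_0^U\langle G^u(E_U;\mathbf0,\mathbf0)\rangle\,du.
\]
\end{lemma}

\begin{proof}
Take $E>E_U$ and $0<2\alpha<\gamma-\cF$, with $\gamma<2\cL(E/2)$. By Eqs.~(\ref{PF}) and (\ref{one}),
\[
K(m,n):=UG^0(E;\mathbf m,\mathbf n)\le Ce^{-\gamma|m-n|}.
\]
Let $G^{u,I}\le G^u$ be the Green function with the interaction acting only on the sites of an interval $I$. Counting only paths that visit $z$ gives $G(x,z)G(z,y)\le G(x,y)G(z,z)$ for any of these Green functions. Since $\partial_uG^{u,I}(x,y)=\sum_{k\in I}G^{u,I}(x,\mathbf k)G^{u,I}(\mathbf k,y)$, it follows that
\[
\partial_u\ln G^{u,I}(\mathbf m,\mathbf n)\le\sum_{k\in I}G^u(\mathbf k,\mathbf k).
\]
We integrate over $u$ and use the unique ergodicity of the rotation. Uniformly in the position of $I$,
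\begin{align}
(1-K_I)^{-1}(m,n)&=\delta_{mn}+UG^{U,I}(\mathbf m,\mathbf n)\notag\\
&\le Ce^{[\cF+o(1)]|I|-\gamma|m-n|},\label{box}
\end{align}
where $K_I$ is the restriction of $K$ to $I$.

Set $I_m=[m-\sqrt\ell,m+\ell]$ and $Q(m,\cdot)=(1-K_{I_m})^{-1}(m,\cdot)$. Let $T(m,n)=(QK)(m,n)$ for $n\notin I_m$, and $T(m,n)=0$ otherwise. Splitting paths at their successive exits from these intervals gives $(1-K)^{-1}=\sum_jT^jQ$.

For $n>m+\ell$, Eq.~(\ref{box}) gives $T(m,n)\le e^{[\cF+o(1)]\ell-\gamma(n-m)}$. For $n<m-\sqrt\ell$ we use $T(m,n)\le(1-K)^{-1}(m,n)\le C$. For large $\ell$, therefore,
\[
\sup_m\sum_nT(m,n)e^{2\alpha(n-m)}\le\tfrac12.
\]
Hence $(1-K)^{-1}(m,n)e^{2\alpha(n-m)}$ has bounded row sums. The free $G^0_{-\alpha}(E)$ is bounded too, because $\alpha<\cL(E/2)$. By the Dyson equation $G^U_{-\alpha}(E)$ is bounded, so $E>\Lambda_2(\alpha)$. Now let $E\downarrow E_U$.
\end{proof}

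\begin{proof}[Proof of Theorem~\ref{T2}]
The trial state $\phi\otimes\phi$ gives $E_u\ge2\lambda+qu$. Since $E_u$ is convex in $u$ and $E_0=2\lambda$,
\begin{equation}
E_U-E_u\ge q(U-u)\qquad(0\le u\le U).\label{slope}
\end{equation}
Let $P_t^{u,\theta}=e^{-E_ut}p_t^\theta(\mathbf0,\mathbf0)$ at coupling $u$. This quantity is at most $1$ and is nonincreasing in $t$. For $t\ge t_0$, Lemma~\ref{L1} gives
\[
P_t^{u,\theta}\le P_t^{u,0}\Big(\frac{\bar p_t^\theta}{\bar p_t^0}\Big)^2
\le\frac{e^{Ut_0}(\bar p^0_{t_0})^2}{\phi(0)^4}\,(\bar p^\theta_t)^2 .
\]
Given $\eta>0$, choose $t_0$ large and then $U$ small. By Eq.~(\ref{sq}), $\langle P_t^{u,\theta}\rangle\le(1+\eta)q\langle\bar p_{2t}^\theta\rangle$ for $t\ge t_0$. Using Eqs.~(\ref{slope}) and (\ref{eps}), together with $\langle\bar p_{2t}^\theta\rangle=\int e^{-2ts}dn(s)$, we find
\begin{align*}
\cF&=\int_0^U\!du\int_0^\infty\!dt\,e^{-(E_U-E_u)t}\langle P_t^{u,\theta}\rangle\\
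&\le Ut_0+(1+\eta)\int_0^U\!du\int\frac{q\,dn(s)}{q(U-u)+2s}\\
&=Ut_0+(1+\eta)\,\varepsilon(qU/2).
\end{align*}
Also $\cL(E_U/2)\ge\alpha_1+\varepsilon(qU/2)$ and $Ut_0=o(\sqrt U)$. Lemma~\ref{L3} now gives the lower bound in Eq.~(\ref{main}). By Theorem~\ref{T1}(c), $\alpha_N-\alpha_1\ge\frac23(\alpha_2-\alpha_1)$ for all $N\ge2$.

For the upper bound, note that
\[
N\Lambda_1(\alpha_N)\le\Lambda_N(\alpha_N)=\Lambda_N(0)\le N\lambda+\tfrac12UN(N-1).
\]
Thus $\alpha_N-\alpha_1\le\varepsilon((N-1)U/2)$, which proves (a).

Applying (a) on a neighborhood of $V_c>J$ gives, for small $U$,
\[
V_ce^{-C\sqrt U}\le V_N^-\le V_N^+\le V_ce^{-c\sqrt U}.
\]
By Theorem~\ref{T1}(c), $V_N^+$ is nonincreasing in $U$. Hence $V_N^+<V_c$ for all $U>0$.
\end{proof}

\section{Cluster thresholds at strong interaction}

At large $U$, the $N$-particle clusters form an isolated band within $O(1)$ of $E_*=UN(N-1)/2$. In this limit we control the whole band. Let
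\begin{equation}
V_\infty=\frac{V_c^N}{(N-1)!\,U^{N-1}}.
\end{equation}

\begin{theorem}\label{T3}
Fix an irrational $\beta$, $N\ge2$, $\alpha>0$, $V_{\max}>0$ and $0<\delta<1$. For all sufficiently large $U$:

(a) if $(1+\delta)V_\infty\le V\le V_{\max}$, the entire cluster band of $H_\alpha$ is real;

(b) if $V\le(1-\delta)V_\infty$, then $\alpha>\alpha_N$, so the band is not real.

In particular, $V_N^\pm/V_\infty\to1$ as $U\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{AE}. For $N=2$ the theorem confirms the estimate $V_c^2/U$ of Ref.~\cite{Wang}. Each further particle lowers the threshold by another power of $V_c/U$.

\section{Conclusions}

We have proved that, at Diophantine frequencies, any nonzero on-site interaction produces an intermediate phase in the nonreciprocal AAH chain, for any number of bosons $N\ge2$. The phase opens as $\sqrt{|U|}$ and widens monotonically, and its lower boundary falls as $|U|^{1-N}$ at strong coupling. The weak-coupling exponent comes from the square-root law for the number of states near the one-particle band edge.

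Some questions remain open. Outside strong coupling we control only a window at the spectral edge. Localization is meant here as decay of the Green function, and we do not prove that the spectrum is pure point. We have not excluded $V_N^-<V_N^+$ at countably many $\alpha$. We also make no claim about the interior of the scattering continuum for $V>V_c$, where Hermitian pairs can delocalize \cite{Flach}.

\appendix

\section{Binding of the edge states}\label{AA}

Let $\mathcal Z_t(m,n)>0$ be the one-particle Feynman-Kac kernel with an added potential $\sqrt U\dot B_j(t)$, where the $B_j$ are independent Brownian motions. Averaging over them gives \cite{CM}
\[
e^{UNt/2}p_t(x,y)=\mathbb E\prod_i\mathcal Z_t(x_i,y_i).
\]
By H\"older's inequality,
\begin{equation}
p_t(x,y)\le\prod_ip_t(\mathbf x_i,\mathbf y_i)^{1/N},\label{holder}
\end{equation}
where $\mathbf x_i=(x_i,\dots,x_i)$. Thus $\Lambda_N(\alpha)+UN/2$ is the growth rate of $\sup_{m,n}\mathbb E[(e^{\alpha(m-n)}\mathcal Z_t(m,n))^N]$. It follows that $\Lambda_N(\alpha)$ is convex in $N$, with $\Lambda_0=0$.

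\begin{lemma}\label{L4}
For $U>0$, all $\alpha$ and $1\le k<N$, we have $\Lambda_N(\alpha)>\Lambda_k(\alpha)+\Lambda_{N-k}(\alpha)$.
\end{lemma}

\begin{proof}
By convexity the difference is at least $\Lambda_2-2\Lambda_1$, so we may take $N=2$. The supremum of $(\Lambda_1+s-h_\alpha)^{-1}1$ diverges as $s\downarrow0$. Normalize this function, translate a near-maximum to the origin, and pass to a subsequence. For some $\theta$ we obtain a solution of $h_\alpha u=\Lambda_1u$ with $0<u\le u(0)=1$.

The kernel $\pi_t(m,n)=e^{t(h_\alpha-\Lambda_1)}(m,n)\,u(n)/u(m)$ defines a nearest-neighbor Markov chain with jump rate at most $\Lambda_1+2V$. With probability at least $1/2$ it stays within $C(1+t)$ of its starting point. Hence $\sum_n\pi_t(m,n)^2\ge c/(1+t)$. Choose $s>0$ so small that
\[
U\int_0^\infty e^{-st}\sum_n\pi_t(m,n)^2dt\ge1\quad\text{for all }m.
\]
Let $\mathcal T_t$ be the time that two independent copies, started at $0$, spend on the same site up to time $t$. Expanding in $U$ shows that $\int_0^\infty e^{-st}\mathbb E\,e^{U\mathcal T_t}dt=\infty$. Since $u\le1$, we have $\sum_ye^{tH_\alpha}(\mathbf0,y)\ge e^{2\Lambda_1t}\mathbb E\,e^{U\mathcal T_t}$. Therefore $\Lambda_2\ge2\Lambda_1+s$.
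\end{proof}

\section{Stability of the Green function decay}\label{AB}

Fix $\gamma,r>0$. We consider matrices $B_\theta(m,n)\in\mathbb C^{d\times d}$, $m,n\in\Z$, that are analytic and $2\pi$-periodic in $|\im\theta|<r$. We require $B_\theta(m+1,n+1)=B_{\theta+\omega}(m,n)$ and
\[
\|B\|_*=\sum_ke^{\gamma|k|}\sup_\theta\|B_\theta(k,0)\|<\infty.
\]
Write $B^\gamma(m,n)=e^{\gamma(m-n)}B(m,n)$ and $\tau(B)=\langle\tr B_\theta(0,0)\rangle$. Call $B$ \emph{definite} if $\im B_\theta$ is uniformly positive, or uniformly negative, for real $\theta$.

We use Brown's theorem \cite{Brown}: there is a positive measure $\mu$ on $\sigma(B)$, with moments $\tau(B^j)$, such that $\tau\ln|z-B|=\int\ln|z-w|\,d\mu(w)$ for every $z\in\mathbb C$.

\begin{lemma}\label{L5}
Let $A_\theta$ be Hermitian for real $\theta$. Suppose that, for some finite $F$ and all finite intervals $I$,
\begin{equation}
\tau\ln|A^\gamma|\le F,\qquad\langle\ln|\det A_I|\rangle\ge F|I|.\label{hyp}
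\end{equation}
Then for each $\gamma'<\gamma$, every definite $B$ sufficiently close to $A$ in $\|\cdot\|_*$ satisfies $\|B_\theta^{-1}(m,n)\|\le C_Be^{-\gamma'|m-n|}$ for real $\theta$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$.

\emph{Step 1: upper bound.} Polynomial approximation and unique ergodicity give, for $\eta>0$ and uniformly in real $\theta$,
\[
|I|^{-1}\ln\det(B_I^\dagger B_I+\eta)\to\tau\ln(B^\dagger B+\eta).
\]
The left side is Lipschitz in $B$, uniformly in $I$. The limit decreases to $2\tau\ln|B|$ as $\eta\downarrow0$.

Now $\det B_I^{\pm\gamma}=\det B_I$, and $|\det B_I|\,\|(B_I^{\pm\gamma})^{-1}\|$ is the product of all singular values of $B_I^{\pm\gamma}$ except the smallest. Choosing $\eta$ small and using Eq.~(\ref{hyp}), we get
\begin{equation}
|\det B_I|\,\|B_I^{-1}(m,n)\|\le e^{(F+\delta)|I|-\gamma|m-n|}\label{adj}
\end{equation}
for $B$ near $A$, small $|\im\theta|$ and large $|I|$. In the same way, $u(\theta)=|I|^{-1}\ln|\det A_I|$ is at most $F+o(1)$ for real $\theta$.

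\emph{Step 2: a good line.} By the three-lines theorem, $u\le F+o(1)+C|\im\theta|$. Together with Eq.~(\ref{hyp}), this shows that $u\to F$ in $L^1$ on the real axis. Fix a small $\rho>0$. For large $|I|$, each real interval of length $\rho$ contains a point where $u\ge F-\rho$.

We use the minimum modulus theorem (Ref.~\cite{Levin}, Ch.~I, Theorem~11). If $f$ is analytic and bounded by $e^S$ in $|z|\le2eR$, and $f(0)=1$, then $\ln|f|\ge-[2+\ln(3e/2\zeta)]S$ in $|z|\le R$, outside discs of total radius at most $4\zeta R$.

Apply this at $O(1/\rho)$ of the points above, with $R=2\rho$, $S=C\rho|I|$ and $\zeta=c\rho$. It gives $u\ge F-C\rho\ln(1/\rho)$ for $|\im\theta|\le\rho$, outside discs of total radius below $\rho/4$ per period. Some line $\im\theta=\kappa\in(0,\rho)$ misses all these discs, and $u\ge F-\delta$ on it if $\rho$ is small.

Fix such a length $|I|=\ell$. By continuity and Eq.~(\ref{adj}), all $B$ in a ball around $A$ obey
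\begin{equation}
\|B_I^{-1}(m,n)\|\le e^{\delta'\ell-\gamma|m-n|}\label{good}
\end{equation}
on this line, with $\delta'=3\delta$, for all intervals of length $\ell$.

\emph{Step 3: patching.} If $\ell$ is large, Eq.~(\ref{good}) implies
\begin{equation}
\|B_{I'}^{-1}(m,n)\|\le C_\ell\,e^{-(\gamma-4\delta')|m-n|}\label{patch}
\end{equation}
for all longer intervals $I'$. To see this, choose for each $m\in I'$ an interval $I_m\subset I'$ of length $\ell$ that contains $m$, with $\operatorname{dist}(m,I'\setminus I_m)\ge\ell/3$. Let $Q(m,\cdot)=B_{I_m}^{-1}(m,\cdot)$ and $T=1-QB_{I'}$. Then $T(m,n)=0$ for $n\in I_m$, and otherwise $\|T(m,n)\|\le\|B\|_*e^{\delta'\ell-\gamma|m-n|}$. The row sums of $T$, weighted by $e^{(\gamma-4\delta')|m-n|}$, are $O(e^{-\delta'\ell/3})$. Hence $B_{I'}^{-1}=(1-T)^{-1}Q$ satisfies Eq.~(\ref{patch}).

\emph{Step 4: return to real phases.} Let $f_B(y)$ be the mean of $|I'|^{-1}\ln|\det B_{I'}|$ on the line $\im\theta=y$. It is convex in $y$ and bounded above. Since $f_A$ is also even, $f_A(\kappa)\ge f_A(0)\ge F$. By Eq.~(\ref{patch}), $|f_B(\kappa)-f_A(\kappa)|\le\delta$ on a smaller ball, uniformly in $I'$. Convexity then gives $f_B(0)\ge F-2\delta$, provided $\rho$ was chosen small enough.

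If $B$ is definite, the matrices $B_{I'}$ are uniformly invertible for real $\theta$. As in Step~1, $|I'|^{-1}\ln|\det B_{I'}|$ then converges uniformly to a constant, which is at least $F-2\delta$. By Eq.~(\ref{adj}), Eq.~(\ref{good}) holds on the real axis with $\delta'=4\delta$ and all large $\ell$. Step~3 with $I'=\Z$ gives decay at the rate $\gamma-16\delta$.
\end{proof}

\section{Proof of the real-complex transition}\label{AC}

Suppose that $E$ is connected to $\re E>\Lambda_N(\alpha)$ within the resolvent sets of both $H_\alpha$ and $H_0$. Analytic continuation then gives $(E-H_\alpha)^{-1}=G_\alpha(E)$. We first record how bounds on this operator cross the real axis.

\begin{lemma}\label{L6}
Let a closed disc with real center avoid $\sigma(H_0)$. If $G_\alpha$ is locally bounded at the nonreal points of its boundary, then $G_{\alpha'}$ is bounded in its interior for $0\le\alpha'<\alpha$.
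\end{lemma}

\begin{proof}
Let $\Pi_X$ project onto a given value of $X$. The subharmonic function $\ln\|\Pi_XG_0(E)\Pi_Y\|$ is uniformly bounded above on the disc. Outside two short boundary arcs it is at most $C-\alpha|X-Y|$, since $G_{-\alpha}$ is the transpose of $G_\alpha$. At a given interior point, the harmonic measure of the arcs can be made arbitrarily small. This gives decay at every rate below $\alpha$.
\end{proof}

\emph{Proof of Theorem~\ref{T1}(b).} Here $\Lambda_N(\alpha)>\Lambda_N(0)$. If the spectrum were real near $\Lambda_N(\alpha)$, Lemma~\ref{L6} and Eq.~(\ref{PF}) would give $\Lambda_N(\alpha')<\Lambda_N(\alpha)-\eta$ for one $\eta>0$ and all $0\le\alpha'<\alpha$. This contradicts the continuity of $\Lambda_N$.

\emph{Proof of Theorem~\ref{T1}(a).} Put $a=\alpha_N$ and $\Lambda=\Lambda_N(0)=\Lambda_N(a)$. Let $\chi$ project onto configurations of diameter at most $2D$, and let $\tilde H_\alpha=H_\alpha-M\chi$. We claim that the edge of $\tilde H_a$ is below $\Lambda$ for suitable $D$ and $M$. For $N=1$ this is clear.

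For $N\ge2$, Lemma~\ref{L4} provides a time $t$ with $\|e^{tH_a^{(k)}}\|_\infty\|e^{tH_a^{(N-k)}}\|_\infty\le e^{\Lambda t}/4$ for $1\le k<N$. Consider a row sum of $e^{t\tilde H_a}$.

Paths with more than $D/N$ jumps contribute at most $e^{\Lambda t}/4$ if $D$ is large. If the initial diameter exceeds $D$, the other paths split into two groups that never meet, and they contribute at most $e^{\Lambda t}/4$. If it does not, they stay in the range of $\chi$ and gain a factor $e^{-Mt}$, which gives the same bound for large $M$. Thus $\|e^{t\tilde H_a}\|_\infty\le e^{\Lambda t}/2$, proving the claim. By convexity and evenness it holds for all $|\alpha|\le a$.

Label the range of $\chi$ by $n=x_1$ and the finitely many relative positions. Define
\[
K(E)=M\chi(E-\tilde H_0)^{-1}\chi.
\]
For $E$ near $\Lambda$ and small $|\im\theta|$, this matrix is analytic and decays as $e^{-Na|m-n|}$. The operator $E-H_\alpha$ is invertible whenever $1-K^{N\alpha}(E)$ is. For nonreal $E$, the matrix $1-K(E)$ is definite.

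Fix $\alpha<\alpha'<a$ and $N\alpha'<\gamma<Na$. We check Eq.~(\ref{hyp}) for $A=1-K$, where $K=K(\Lambda)$ has nonnegative entries.

The edge is a convex function of a diagonal perturbation, by H\"older's inequality in the Feynman-Kac formula. Hence the edge of $\tilde H_{\gamma/N}+zM\chi$ is below $\Lambda$ for $0\le z<1$. Its Dyson series shows that $\sum_j(zK^\gamma)^j$ is bounded. So $K^\gamma$, and likewise $K$, has spectral radius at most $1$. Put
\[
F=-\sum_{j\ge1}\tau(K^j)/j.
\]
For $z<1$ we have $\tau\ln|1-zK^\gamma|=-\sum_jz^j\tau(K^j)/j$. Also $z|1-w|^2\le|1-zw|^2$ for $|w|\le1$. Brown's theorem and the limit $z\uparrow1$ give $\tau\ln|A^\gamma|\le F$. Since $\langle\tr K_I^j\rangle\le|I|\,\tau(K^j)$, we also have $\langle\ln\det A_I\rangle\ge F|I|$.

It remains to show that $F$ is finite. Build $\det(1-zK_I)$ by adding configurations in order of increasing $n$. Adding $x$, so that the current set becomes $\Omega$, multiplies the determinant by $1/g$ with $g=(1-zK_\Omega)^{-1}(x,x)$. The translate $x'=x+\mathbf1$ is not in $\Omega$. Positivity of the Schur complement at $x'$ gives $z^2K(x',x)^2g\le1$, and $K(x',x)$ has a uniform positive lower bound. Thus $\det(1-zK_I)\ge c^{|I|}$ for $1/2\le z<1$. Letting $|I|\to\infty$ and then $z\uparrow1$ gives $F\ge\ln c$.

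Lemma~\ref{L5} now shows that $H_\alpha$ and $H_{\alpha'}$ have no nonreal spectrum in a disc around $\Lambda$. Let $E_0$ be real and inside this disc. If $E_0\notin\sigma(H_0)$, Lemma~\ref{L6} applied to $G_{\alpha'}$ gives $E_0\notin\sigma(H_\alpha)$. If $E_0\notin\sigma(H_\alpha)$, all entries of $G_0$ continue analytically through a fixed neighborhood of $E_0$, so $E_0\notin\sigma(H_0)$.

Finally, $H_\alpha+c$ has nonnegative entries for large $c$, so $\sigma(H_\alpha)\subset\{|E+c|\le\Lambda+c\}$. The disc may therefore be replaced by a half-plane. \qed

\section{The one-particle band edge}\label{AD}

We prove Lemma~\ref{L2}. At $\theta=0$, Lemma~\ref{L1} and the remark before Eq.~(\ref{edge}) give $\bar p_t^0\ge c/(1+t)$. Hence $G_0(\lambda+s;0,0)\to\infty$ as $s\downarrow0$. The functions $G_0(\lambda+s;n,0)/G_0(\lambda+s;0,0)$ lie in $(0,1]$. A limit point of them solves $h_0u=\lambda u$ with $u(0)=1$.

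The almost localization theorem of Ref.~\cite{AJ} applies for Diophantine $\beta$ and $V>J$. It states that a solution with $u(0)=1$ and $|u(n)|\le1+|n|$ decays exponentially away from the resonances of $\theta$. The phase $\theta=0$ has only the trivial resonance, so $u$ decays exponentially. This gives $\phi$, which is unique and even.

The ratio $\phi(n)/\phi(0)=\lim_tR_t(n,0)$ is nonincreasing in $V$. The decay is therefore locally uniform in $V$, and $\phi$ is continuous in $V$ by uniqueness. The first statement in Eq.~(\ref{sq}) follows from the spectral theorem, and its uniformity from Dini's theorem.

We now use Aubry duality. Let $\hat h_k$ have hopping $V$ and potential $2J\cos(k+j\omega)$, and let $\int_k=\int_0^{2\pi}dk/2\pi$. Fourier transformation gives
\[
\bar p_t^\theta=\sum_je^{ij\theta}c_t(j),\qquad c_t(j)=\int_ke^{t(\hat h_k-\lambda)}(0,j).
\]
The function $f(k)=\sum_n\phi(n)e^{ink}$ is nonnegative, because at $\theta=0$ the semigroup preserves positivity in $k$ space too. The sequence $f_j=f(k+j\omega)$ solves $\hat h_kf=\lambda f$. A zero of $f$ would spread along a dense orbit, so $f>0$ everywhere.

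The quadratic form of $\lambda-\hat h_k$ on the vector $(f_jg_j)$ is
\begin{equation}
V\sum_jf_jf_{j+1}|g_{j+1}-g_j|^2.\label{form}
\end{equation}
Min-max comparison with the free chain gives $n(s)\asymp\sqrt s$. By Eq.~(\ref{eps}), $\varepsilon(s)\asymp\sqrt s$.

Put $g_t^k(j)=e^{t(\hat h_k-\lambda)}(0,j)/(f_0f_j)$ and $\|g_t\|^2=\int_k\sum_jg_t^k(j)^2$. Then $\|g_t\|^2\asymp\int e^{-2ts}dn\asymp t^{-1/2}$. By Eq.~(\ref{form}),
\[
\int_k\sum_j|g_t^k(j+1)-g_t^k(j)|^2\le C\!\int se^{-2ts}dn\le Ct^{-3/2}.
\]
Define a probability measure $\nu_t$ on the two-torus by giving the point $(k,k')=(k,k+j\omega)$ the weight $g_t^k(j)^2/\|g_t\|^2$. It is symmetric in $k$ and $k'$. By the last bound, it is invariant under $k'\to k'+\omega$ up to $O(t^{-1/2})$. Every limit point is invariant under both rotations, so $\nu_t$ tends to the uniform measure. Since $\int_kf^2=1$,
\[
\langle\bar p^\theta_{2t}\rangle=\|g_t\|^2\!\int f(k)^2f(k')^2d\nu_t=[1+o(1)]\|g_t\|^2.
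\]
Let $b(y)=\int_kf(k)f(k+y)=\sum_n\phi(n)^2e^{iny}$. The Cauchy-Schwarz inequality gives $c_t(j)^2\le b(j\omega)\int_kf_0f_j\,g_t^k(j)^2$. Summing over $j$,
\[
\big\langle(\bar p_t^\theta)^2\big\rangle\le\|g_t\|^2\!\int b(k'-k)f(k)f(k')\,d\nu_t.
\]
The last integral tends to $\int_kb^2=q$. These limits also hold along any sequence $V\to V_*>J$, which gives the stated uniformity. \qed

\section{Derivation of the effective cluster Hamiltonian}\label{AE}

We prove Theorem~\ref{T3}. For $E=E_*+O(1)$, eliminate all configurations other than the $\mathbf n$ by a Schur complement. Then $E-H_\alpha$ is invertible exactly when $E-\cM^{N\alpha}(E)$ is. Here $\cM(E)$ consists of the on-site energy and a sum over paths that avoid the configurations $\mathbf n$ between their endpoints. For nonreal $E$, the matrix $E-\cM(E)$ is definite.

The paths with $l$ jumps contribute $O((C/U)^{l-1})$, also for bounded $|\im\theta|$. There are $N!$ shortest paths from $\mathbf n$ to $\mathbf n+\mathbf1$. Their energy denominators are $k(N-k)U+O(1)$ for $1\le k<N$. The leading hopping is thus
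\[
t_N=\frac{NJ^N}{(N-1)!\,U^{N-1}},
\]
and all other off-diagonal terms are $O(t_N/U)$ in $\|\cdot\|_*$. The diagonal is $\mu(E)+2NV\cos(\omega n+\theta)+O(V/U^2)$, where $\mu(E)$ is its value at $V=0$. With $\nu=NV+t_N$ and $w=[E-\mu(E)]/\nu$,
\begin{equation}
[E-\cM(E)]/\nu=w-h'+O(1/U)\label{eff}
\end{equation}
in $\|\cdot\|_*$. Here $h'$ is the AAH operator with hopping $j=t_N/\nu$ and potential $2v\cos(\omega n+\theta)$, where $v=1-j$. Note that $v/j=e^{N\alpha}V/V_\infty$.

\emph{Part (a).} Fix $N\alpha<\gamma<N\alpha+\ln(1+\delta)$. By Eq.~(\ref{one}), $h'_{N\alpha}$ and $h'_\gamma$ have the real spectrum $\sigma(h')$. This is trivially true for $j=0$ as well. Large $|w|$ are handled by a Neumann series, so $(w,j)$ may be confined to a compact set.

If $w\notin\sigma(h')$, the invertibility of $w-h'_{N\alpha}$ is stable under small perturbations. If $w\in\sigma(h')$, we apply Lemma~\ref{L5} to $A=w-h'$ with $F=\ln v$. The Brown measure of $h'_\gamma$ lies on the real axis and has the moments of the density of states of $h'$, so the two coincide. The Thouless formula then gives $\tau\ln|A^\gamma|=\ln v$. Also, $\det A_I$ is a trigonometric polynomial whose leading coefficient has modulus $v^{|I|}$. Jensen's formula gives $\langle\ln|\det A_I|\rangle\ge|I|\ln v$ \cite{Herman}.

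By compactness and Eq.~(\ref{eff}), $E-\cM^{N\alpha}(E)$ is invertible for all nonreal $E=E_*+O(1)$ once $U$ is large.

\emph{Part (b).} By monotonicity we may take $V=(1-\delta)V_\infty$. Then $h'$ does not depend on $U$, and $\ln(v/j)<N\alpha$. The edge of $h'_{N\alpha}$ therefore lies above that of $h'$. Choose a real $E$ for which $w$ is midway between them.

By Eq.~(\ref{eff}), $E-\cM(E)>0$ for large $U$, so $E>\Lambda_N(0)$. On the other hand, $\cM^{N\alpha}(E)$ has nonnegative off-diagonal entries. Entry by entry it is at least $\mu+\nu[(1-C/U)h'_{N\alpha}-C/U]$, so its edge exceeds $E$. By Perron-Frobenius theory, $E-\cM^{N\alpha}(E)$ has no bounded nonnegative inverse. Hence $G_\alpha(E)$ is unbounded, and $\Lambda_N(\alpha)\ge E>\Lambda_N(0)$.

Finally, apply (a) at a slightly larger $\alpha$ and use Theorem~\ref{T1}(b). This gives $\limsup V_N^+/V_\infty\le1$, while (b) gives $\liminf V_N^-/V_\infty\ge1$. \qed

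\begin{thebibliography}{99}
\bibitem{RMP} E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Rev. Mod. Phys. \textbf{93}, 015005 (2021).
\bibitem{Yao} S. Yao and Z. Wang, Phys. Rev. Lett. \textbf{121}, 086803 (2018).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{Jiang} H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu, and S. Chen, Phys. Rev. B \textbf{100}, 054301 (2019).
\bibitem{WWYZ} X. Wang, Z. Wang, J. You, and Q. Zhou, Spectrum of Hatano-Nelson model with strictly ergodic potentials, arXiv:2311.09899.
\bibitem{Dufour} G. Dufour and G. Orso, Phys. Rev. Lett. \textbf{109}, 155306 (2012).
\bibitem{Rosas} C. Rosas, U. A. D\'iaz-Reynoso, F. Mireles, and G. A. Dom\'inguez-Castro, arXiv:2611.13553.
\bibitem{Longhi} S. Longhi, Phys. Rev. B \textbf{108}, 075121 (2023).
\bibitem{Qian} T. Qian, Y. Gu, and L. Zhou, Phys. Rev. B \textbf{109}, 054204 (2024).
\bibitem{Ladder} T. Zhou, X.-B. Wang, Z. Yang, and T. Liu, arXiv:2608.08105.
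\bibitem{BK} J. Bourgain and I. Kachkovskiy, Geom. Funct. Anal. \textbf{29}, 3 (2019).
\bibitem{Wang} L. Wang, J. Kang, N. Liu, C. Wu, and G. Chen, Localization transitions of correlated particles in nonreciprocal quasicrystals, arXiv:2412.18755.
\bibitem{Zhang} Y. Zhang and L. Zhou, Two-body interaction induced phase transitions and intermediate phases in nonreciprocal non-Hermitian quasicrystals, arXiv:2412.11623.
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{MMP} A. Messager, S. Miracle-Sol\'e, and C. Pfister, Commun. Math. Phys. \textbf{58}, 19 (1978).
\bibitem{Miyao} T. Miyao, arXiv:1507.05355 and arXiv:1608.00648.
\bibitem{CM} R. A. Carmona and S. A. Molchanov, Mem. Amer. Math. Soc. \textbf{108}, No.~518 (1994).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{BG} J. Bourgain and M. Goldstein, Ann. of Math. \textbf{152}, 835 (2000).
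\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. \textbf{16}, 1915 (2014).
\bibitem{BJ} J. Bourgain and S. Jitomirskaya, J. Stat. Phys. \textbf{108}, 1203 (2002).
\bibitem{Flach} S. Flach, M. Ivanchenko, and R. Khomeriki, Europhys. Lett. \textbf{98}, 66002 (2012).
\bibitem{Brown} L. G. Brown, Lidskii's theorem in the type II case, in \emph{Geometric Methods in Operator Algebras} (Longman, Harlow, 1986), p.~1.
\bibitem{Levin} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980).
\bibitem{AJ} A. Avila and S. Jitomirskaya, Almost localization and almost reducibility, J. Eur. Math. Soc. \textbf{12}, 93 (2010).
\end{thebibliography}

\end{document}
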